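\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathscr{F}}
\renewcommand{\H}{\mathscr{H}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Universality of the Causal Action Principle]{Universality of the Causal Action Principle and Exact Interacting Field Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

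\begin{document}
\maketitle

\begin{abstract}
It is shown that the Euler-Lagrange equations of the causal action principle are universal for local Lagrangian dynamics. Given any spin dimension $n\geq 2$ and any local polynomial action on a lattice, we construct a symmetry class of regular measures in which exact critical points of the causal action correspond to the solutions of a lattice theory whose action is arbitrarily close to the given one. The surface layer symplectic form becomes the canonical symplectic form of this theory. As an application, we obtain translation invariant critical measures near which, within the symmetry class, the nonlinear Cauchy problem is well-posed, the perturbation expansion converges and the linearized solutions carry a unique invariant complex structure. The nonlinear solutions converge to those of $\phi^4$-theory in four-dimensional Minkowski space. Moreover, every unitary dynamics on a bosonic Fock space is approximated by solutions of the Euler-Lagrange equations, although these equations by themselves do not imply unitarity.
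\end{abstract}

\tableofcontents

\section{Introduction}
This paper is concerned with the question of which kinds of dynamics are described by critical points of the causal action principle. In the theory of {\em causal fermion systems} (see the textbooks~\cite{cfs, intro}), a physical system is a measure~$\rho$ on a set~$\F$ of operators of finite rank. The physical equations are the Euler-Lagrange (EL) equations of the action
\[ \mathcal{S}(\rho)=\int_\F d\rho(x)\int_\F d\rho(y)\:\L(x,y)\:, \]
where~$\L(x,y)$ is a fixed function of the eigenvalues of the product~$xy$. Finster and Kamran~\cite{FK} proposed a route from these equations to quantum field theory. Starting from a critical measure, they use conserved surface layer integrals to put a complex structure on the linearized solutions, and they lift the nonlinear dynamics to bosonic Fock spaces. Their construction assumes that causal Green's operators exist and that the symplectic form is non-degenerate. The nonlinear solutions are formal power series, and unitarity holds in an approximation whose justification is left open. This raises two questions. Does the causal action have exact critical points which carry a propagating and interacting field? And is a unitary dynamics a consequence of the EL equations?

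Earlier work does not settle these questions. Field equations have been derived in the formalism of the continuum limit~\cite{cfs, FF}, and by expanding around a minimizer which is assumed to have smooth support~\cite{FKr}. Perturbative quantum field theory was obtained as a limiting case in~\cite{DFKR1, DFKR2}, on the level of formal series. The existence theory in~\cite{linhyp} and the quantization in~\cite{DFO} concern the linearized equations and rest on hyperbolicity assumptions. The exact example closest to ours is the lattice system of Finster and Kleiner~\cite[Section~5]{jet}, which leads to a discrete wave equation, but for a model Lagrangian designed for this purpose. For the causal Lagrangian itself, few exact solutions are known (see~\cite{FJK}), and we are not aware of any with an interacting field dynamics.

Our main result answers the first question in the affirmative and the second in the negative. It states that the causal action principle is {\em universal}: Up to an arbitrarily small analytic change of its local terms, every local polynomial action on a lattice arises from the causal action by restricting to a symmetry class and eliminating auxiliary variables (Theorem~\ref{thmmain}). The spin dimension and the Lagrange parameters are kept fixed, and only the combinatorial structure of the measure is adapted. The resulting measures satisfy the weak EL equations {\em exactly} and in {\em all} directions of~$\F$. Their surface layer symplectic form is a multiple of the canonical symplectic form of the lattice theory (Theorem~\ref{thmsymp}). In particular, we obtain systems with a well-posed nonlinear Cauchy problem, a convergent perturbation expansion and a canonical complex structure, whose continuum limit is $\phi^4$-theory in Minkowski space (Theorem~\ref{thmphi4}). Every unitary Fock space dynamics can be approximated (Corollary~\ref{corunitary}), but there are also critical measures which admit no invariant complex structure compatible with the symplectic form (Corollary~\ref{cornogo}).

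The idea of the proof is to work with operators whose images overlap in single basis vectors. The EL equations then reduce to algebraic equations on a hypergraph. Each basis vector carries a convex energy with a non-zero cubic term, whereas operators of small weight produce concave quadratic couplings. Although the Lagrangian has no adjustable coupling constants, the strength of these couplings can be tuned by attaching suitable finite networks. The general strategy of simulating one system inside another with such ``gadgets'' is borrowed from the universality theorems for spin systems~\cite{DC, CMP, KC}. For universality in classical mechanics see~\cite{tao}.

The material is arranged in the following way. Section~\ref{secprelim} fixes the setting. In Section~\ref{secnet} we introduce network measures and compute their EL equations. Section~\ref{secblocks} provides the elementary building blocks, which are assembled in Section~\ref{secuniv} to prove universality. Sections~\ref{secphi4} and~\ref{secfock} contain the applications to $\phi^4$-theory and to Fock space dynamics.

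Three remarks on the scope of the results are in order. First, as in~\cite{FK}, we work with critical measures, and we do not claim that they are minimizers. Second, all uniqueness statements refer to a symmetry class. Third, our spacetimes are discrete and are not regularized Dirac seas. Thus we do not justify the holomorphic approximation of~\cite{FK} for the physical vacuum. What our results show is that such a justification must use more than the weak EL equations.

\section{Preliminaries} \label{secprelim}
\subsection{The Causal Action Principle and the Weak Euler-Lagrange Equations}
Throughout the paper we fix a spin dimension~$n\geq2$ and a parameter~$\kappa$ with $0\leq\kappa<\frac{1}{2n}$. We set
\[ \theta:=\frac{1}{2n}-\kappa>0 \qquad\text{and}\qquad A:=1-\theta\:. \]
Given a separable complex Hilbert space~$\H$, we let~$\F$ be the set of symmetric operators of trace one and rank~$2n$ which have~$n$ positive and~$n$ negative eigenvalues. This is a Banach manifold (see~\cite{FL}). Denoting the orthogonal projection to~$x(\H)$ by~$\pi_x$, its tangent space at~$x$ consists of the symmetric operators~$X$ with $(1-\pi_x)X(1-\pi_x)=0$ and $\tr X=0$. If $\lambda_1,\ldots,\lambda_{2n}$ are the non-zero eigenvalues of~$xy$, completed by zeros, the Lagrangian is
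\[ \L(x,y)=\frac{1}{4n}\sum_{i,j}\big(|\lambda_i|-|\lambda_j|\big)^2+\kappa\Big(\sum_i|\lambda_i|\Big)^2
=\sum_i|\lambda_i|^2-\theta\Big(\sum_i|\lambda_i|\Big)^2 . \]
This is the reduced causal action principle, in which the local trace is fixed and~$\kappa$ is the Lagrange parameter of the boundedness constraint (see~\cite[Section~2.2]{FKr}). For a measure~$\rho$ on~$\F$ we set $M:=\supp\rho$ and
\[ \ell(x):=\int_\F\L(x,y)\:d\rho(y)-\mathfrak{s}\:. \]
Rescaling~$\rho$, we may take the Lagrange parameter $\mathfrak{s}>0$ equal to one.

\begin{Def}
The measure~$\rho$ is {\bf critical at} $x\in M$ if $\ell(x)=0$ and if $\ell:\F\to\R$ is differentiable at~$x$ with $D\ell(x)=0$. It is {\bf critical} if this holds for all $x\in M$.
\end{Def}
These are the weak EL equations of~\cite[Section~2.2]{FK}, with no restriction on the test jets. A jet $\mathfrak{u}=(f,X)$ describes an infinitesimal relative change~$f$ of the weight together with a displacement~$X$ of the points, and $\nabla_{\mathfrak u}:=f+D_X$. For $\Omega\subset M$, the {\em symplectic form} of~\cite{jet} is the surface layer integral
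\begin{equation} \label{sigma}
\sigma^\Omega(\mathfrak{u},\mathfrak{v})=\int_\Omega d\rho(x)\int_{M\setminus\Omega}d\rho(y)\:
\big(\nabla_{1,\mathfrak{u}}\nabla_{2,\mathfrak{v}}-\nabla_{2,\mathfrak{u}}\nabla_{1,\mathfrak{v}}\big)\L(x,y)\:.
\end{equation}

\subsection{Lattice Actions}
\begin{Def}
A {\bf lattice action} on a countable set~$V$ is a family of real polynomials~$P_\alpha$ in the variables $(u_v)_{v\in V_\alpha}$, where each~$V_\alpha$ is a finite tuple of distinct elements of~$V$. We assume that only finitely many different polynomials occur, and that the number of tuples containing a given $v\in V$ is bounded.
\end{Def}
The corresponding field equations are $\sum_\alpha\partial_vP_\alpha(u)=0$ for $v\in V$, where $\partial_v=\partial/\partial u_v$. The definition allows for any dimension and signature, for any finite number of field components and for any finite range of the interaction.

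\subsection{Elimination of Auxiliary Variables}
We will repeatedly use the following form of the implicit function theorem. A holomorphic function is called {\em real} if it takes real values for real arguments.

\begin{Lemma} \label{lemmaift}
Let~$K$ be a closed polydisc with real center, and let~$w_0$ be holomorphic near~$K$. Let~$F(u,w)$ be holomorphic near the graph of~$w_0$, and assume that~$F$ vanishes and that~$\partial_wF$ is invertible on this graph. Then there is $r>0$ such that every holomorphic~$\tilde F$ which is sufficiently close to~$F$ on a fixed neighborhood of the graph has, for each $u\in K$, exactly one zero~$\tilde w(u)$ with $|\tilde w(u)-w_0(u)|\leq r$. The function~$\tilde w$ is holomorphic and tends uniformly to~$w_0$ as $\tilde F\to F$. It is real if~$\tilde F$ and~$w_0$ are.
\end{Lemma}
\begin{proof}
By Cauchy's estimates, the mapping $w\mapsto w-\partial_wF(u,w_0(u))^{-1}\tilde F(u,w)$ is a contraction of the ball of small radius~$r$ around~$w_0(u)$, uniformly for~$u$ near~$K$. Reality follows from uniqueness.
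\end{proof}

\section{Network Measures} \label{secnet}
\subsection{Definition and Basic Properties}
\begin{Def}
A {\bf network} consists of a countable set of {\bf cells} and a family of {\bf nodes}. Every node is a tuple $p=(p_1,\ldots,p_{2n})$ of distinct cells. Every cell lies on at least one and at most a fixed number of nodes, and two distinct nodes have at most one cell in common.
\end{Def}
We let~$\H$ be the Hilbert space with an orthonormal basis~$(e_c)$ labeled by the cells. To each node we assign positive parameters $a_1,\ldots,a_{2n}$ and $z_1,\ldots,z_n$ with
\begin{equation} \label{range}
a_i\,a_{n+i}<z_i^2<\tfrac13\,(a_i+a_{n+i})^2\:.
\end{equation}
The parameters of all nodes should lie in one compact subset of this region. For every $n$-tuple~$\omega$ of cube roots of unity we form the operator
\[ b_p^\omega:=\bigoplus_{i=1}^n\begin{pmatrix} a_i & z_i\,\omega_i\\ z_i\,\overline{\omega_i} & a_{n+i}\end{pmatrix}, \]
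where the $i^{\rm th}$ block acts on the span of~$e_{p_i}$ and~$e_{p_{n+i}}$, and~$b_p^\omega$ vanishes on all other basis vectors. The {\em weight}~$t$ and the {\em shape}~$\xi$ of the node are defined by
\[ \sqrt{t}:=\sum_{i=1}^{2n}a_i \qquad\text{and}\qquad \xi_i:=a_i/\sqrt{t}\:. \]
Every block has negative determinant, so that $x_p^\omega:=b_p^\omega/\sqrt{t_p}$ is a point of~$\F$.

\begin{Def}
The corresponding {\bf network measure} is $\rho=\sum_p\sum_\omega3^{-n}\,t_p\,\delta_{x_p^\omega}$.
\end{Def}
This measure is locally finite and has discrete support. It is invariant under complex conjugation in the basis~$(e_c)$ and under all diagonal unitaries whose entries are cube roots of unity. Conversely, a small change of its points and weights which respects these symmetries again gives a network measure. Indeed, the new point near $x_p^{(1,\ldots,1)}$ is fixed by the stabilizer of the old one. Therefore it is real and is a direct sum of~$n$ blocks as above and of diagonal entries at the other cells, and the latter vanish because the rank is~$2n$. Thus network measures form a symmetry class in the sense of symmetric criticality~\cite{palais}. As~$\L$ is not smooth, we verify the EL equations directly.

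\subsection{The Euler-Lagrange Equations}
We begin by showing that, to first order, the Lagrangian can be replaced by the polynomial
\[ \mathcal{P}(x,y):=\tr\big((xy)^2\big)-\theta\,\big(\tr(xy)\big)^2\:. \]

\begin{Lemma} \label{lemmadiff}
Let~$\rho$ be a network measure and $x\in M$. Then for $x'\in\F$ near~$x$,
\[ \ell(x')+1=\sum_{y\in M,\;xy\neq0}\rho(\{y\})\:\mathcal{P}(x',y)+\O\big(\|x'-x\|^2\big)\:, \]
where the sum is finite.
\end{Lemma}
\begin{proof}
We set $h=\|x'-x\|$. The non-zero eigenvalues of~$x'y$ are those of the operator $B(x'):=\pi_yx'y$ on~$y(\H)$. We use the Bauer-Fike theorem~\cite{BF}: If $S^{-1}BS$ is diagonal, then every eigenvalue of~$B+B'$ lies within $\|S\|\|S^{-1}\|\|B'\|$ of an eigenvalue of~$B$. There are three cases.

Suppose first that~$x$ and~$y$ belong to the same node. If the phases of their $i^{\rm th}$ blocks agree, the product of these blocks is positive definite. Otherwise, up to a positive normalization, this product has trace $a_i^2+a_{n+i}^2-z_i^2$ and determinant $(z_i^2-a_ia_{n+i})^2$. By~\eqref{range}, it has two distinct positive eigenvalues. Hence~$B(x)$ is diagonalizable with positive spectrum, and the eigenvalues of~$B(x')$ lie within~$\O(h)$ of this spectrum. Thus $|\lambda|=\re\lambda+\O(h^2)$ and $|\lambda|^2=\re(\lambda^2)+\O(h^2)$. Since the traces of~$x'y$ and~$(x'y)^2$ are real, we obtain $\L(x',y)=\mathcal{P}(x',y)+\O(h^2)$.

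Suppose next that the two nodes have exactly one common cell~$c$. As~$x'$ has the same rank as~$x$, its Schur complement with respect to~$x(\H)$ vanishes, and therefore $(1-\pi_x)x'(1-\pi_x)=\O(h^2)$. Decomposing~$y(\H)$ into~$\C e_c$ and its complement, we get
\[ \pi_yx'\pi_y=\begin{pmatrix}\beta&w^*\\ w&\O(h^2)\end{pmatrix}
=\begin{pmatrix}\beta&w^*\\ w&ww^*/\beta\end{pmatrix}+\O(h^2) \]
with $\beta=x_{cc}+\O(h)$ and $w=\O(h)$. Hence, up to an error~$\O(h^2)$, the operator~$B(x')$ has rank one and real trace $\mu=x_{cc}\,y_{cc}+\O(h)>0$. This rank-one operator is~$\mu$ times a bounded idempotent, and so it is diagonalized by a matrix of bounded condition number. Consequently, $B(x')$ has one eigenvalue $\mu+\O(h^2)$, and all other eigenvalues are~$\O(h^2)$. Thus both $\L(x',y)$ and $\mathcal{P}(x',y)$ are equal to $A\mu^2+\O(h^2)$.

Finally, if the nodes have no common cell, then $\pi_yx=0$ and
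\[ \L(x',y)\leq2n\,\|y\|^2\,\|\pi_y(x'-x)\|_{\rm HS}^2\:. \]
Since the parameters and the number of nodes through a cell are bounded, the integral over all such~$y$ is at most a constant times $\|x'-x\|_{\rm HS}^2\leq4n\,h^2$.
\end{proof}
In particular, for points on two nodes with one common cell~$c$,
\begin{equation} \label{onecell}
\L(x,y)=A\,x_{cc}^2\,y_{cc}^2\:.
\end{equation}
We write~$a_{p,c}$ for the diagonal entry of~$b_p^\omega$ at the cell~$c$. The {\em load}~$G_c$ and the {\em level}~$\eta_c$ of a cell are defined by the {\em cell equation}
\begin{equation} \label{cell}
G_c:=\sum_{p\ni c}a_{p,c}^2=\frac{1}{A\,\eta_c}\:.
\end{equation}
When considering one node, we write~$\eta_i$ for~$\eta_{p_i}$. We introduce the quartic form
\[ Q(\xi):=\frac{2}{\theta}\sum_{i=1}^n\xi_i^2\,\xi_{n+i}^2-\theta\sum_{\substack{i,j=1\\ i\neq j}}^{2n}\xi_i^2\,\xi_j^2
\qquad\text{and set}\qquad q_i:=\tfrac14\,\partial_iQ\:. \]
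Note that $\sum_i\xi_i\,q_i(\xi)=Q(\xi)$.

\begin{Prp} \label{prpEL}
A network measure is critical at the points of a node if and only if $z_i^2=a_ia_{n+i}/\theta$ for $i=1,\ldots,n$ and the {\bf node equations}
\begin{equation} \label{node}
\xi_i=\eta_i\,\big(1-t\,q_i(\xi)\big)\quad(i=1,\ldots,2n)\:,\qquad\sum_i\xi_i=1
\end{equation}
hold.
\end{Prp}
\begin{proof}
By symmetry, it suffices to consider $x=b/\sqrt{t}$ with $b=b_p^{(1,\ldots,1)}$. According to Lemma~\ref{lemmadiff}, $\ell$ is differentiable at~$x$, with
\[ D\ell(x)\,X=2\tr(XK_x)\:,\qquad K_x:=\sum_y\rho(\{y\})\,\big(yxy-\theta\tr(xy)\,y\big)\:. \]
This derivative vanishes on the tangent space if and only if~$K_x\pi_x$ is a multiple of~$\pi_x$. Since $\tr(xK_x)=\ell(x)+1$ and $\tr x=1$, criticality is equivalent to $K_x\pi_x=\pi_x$, i.e.\ to
\begin{equation} \label{ELb}
\sum_{p',\,\omega}3^{-n}\,\big(b_{p'}^\omega\,b\,b_{p'}^\omega-\theta\tr(b\,b_{p'}^\omega)\,b_{p'}^\omega\big)\,\pi_x=\sqrt{t}\:\pi_x\:.
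\end{equation}
A node $p'\neq p$ through the cell~$c$ of~$p$ gives the summands $A\,a_{p,c}\,a_{p',c}\,b_{p'}^\omega e_ce_c^*$, whose average over~$\omega$ is $A\,a_{p,c}\,a_{p',c}^2\,e_ce_c^*$. For $p'=p$ we use that $\tr(b\,b_p^\omega)=\|a\|^2+\sum_iz_i^2(\omega_i+\overline{\omega_i})$ with $\|a\|^2=\sum_ja_j^2$, and that~$\omega_i$ and~$\omega_i^2$ have mean zero. Abbreviating $(a_i,a_{n+i},z_i)$ by $(\alpha,\beta,z)$, the average of the $i^{\rm th}$ block is
\[ \begin{pmatrix}\alpha^3+\beta z^2-\theta\|a\|^2\alpha& z\,(\alpha\beta-\theta z^2)\\ z\,(\alpha\beta-\theta z^2)&\beta^3+\alpha z^2-\theta\|a\|^2\beta\end{pmatrix}. \]
Hence the off-diagonal entries of~\eqref{ELb} state that $z^2=\alpha\beta/\theta$. Substituting this relation, the diagonal entry at $c=p_i$ becomes
\[ \alpha\,\Big(A\,G_c+\frac{\beta^2}{\theta}-\theta\,\big(\|a\|^2-\alpha^2\big)\Big)=\sqrt{t}\:, \]
and similarly at~$p_{n+i}$. These are the equations $a_j/\eta_j+q_j(a)=\sqrt{t}$ for $j=1,\ldots,2n$. Dividing by~$\sqrt t$ gives~\eqref{node}.
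\end{proof}
A vector $\xi\in\R^{2n}$ is called {\em admissible} if
\[ 0<\xi_{n+i}<\frac{\theta}{3}\:\xi_i\qquad\text{for $i=1,\ldots,n$}\:. \]
For a positive weight and an admissible shape, the choice $z_i^2=a_ia_{n+i}/\theta$ satisfies~\eqref{range}. We always make this choice in our constructions, so that it remains to solve~\eqref{cell} and~\eqref{node}.

\subsection{The Effective Action}
From now on we treat the levels as independent variables, in the spirit of a Hubbard-Stratonovich transformation. Consider the formal sum
\begin{equation} \label{Edef}
\E=\sum_p\E_p-\sum_c\frac{1}{A\,\eta_c^2}\qquad\text{with}\qquad
\E_p:=2t\,\Big(\sum_i\frac{\xi_i^2}{\eta_i}-1\Big)+t^2\,Q(\xi)\:.
\end{equation}
The node equations imply that~$\E_p$ is stationary in $(t,\xi)$ under the constraint $\sum_i\xi_i=1$. The cell equation is the condition $\partial\E/\partial\eta_c=0$.

Suppose that some cells of a finite part of a network are declared to be {\em free}, and that the other cells of this part lie on no further nodes. Suppose also that we have solved the node equations and the non-free cell equations of this part in terms of the free levels. Evaluating~\eqref{Edef} on this solution, and omitting the terms $1/(A\eta_c^2)$ of the free cells, we obtain the {\em effective action}~$\E_{\rm eff}$ of the part. By stationarity, for every free cell
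\begin{equation} \label{envelope}
\frac{\partial\E_{\rm eff}}{\partial(1/\eta_c)}=2\sum_{p\ni c}a_{p,c}^2\:,
\end{equation}
where the sum is over the nodes of the part.

\section{Elementary Building Blocks} \label{secblocks}
\subsection{Nodes of Small Weight}
For $t=0$, the node equations reduce to $\xi=\eta$ and $\sum_i\eta_i=1$. We expand around the particular solutions
\[ \eta^*(\nu):=\Big(\nu,\underbrace{\tfrac{1-\nu}{n-1},\ldots,\tfrac{1-\nu}{n-1}}_{n-1},\underbrace{0,\ldots,0}_{n}\Big)\:,\qquad0<\nu<1\:. \]
Since $n\geq2$, the value $Q(\eta^*(\nu))$ is negative. The function
\[ k(\nu):=-\frac{1}{Q(\eta^*(\nu))}>0 \]
is real analytic and tends to infinity as $\nu\to1$.

\begin{Lemma} \label{lemmanode}
For~$\eta$ in a complex neighborhood of~$\eta^*(\nu)$, the node equations have a locally unique and non-degenerate holomorphic solution $(t,\xi)$ near $(0,\eta^*(\nu))$. It satisfies
\begin{equation} \label{tform}
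t=\Big(1-\sum_i\eta_i\Big)\,\tilde k(\eta)\qquad\text{with}\qquad\tilde k(\eta^*(\nu))=k(\nu)\:.
\end{equation}
The effective action of the node extends to a holomorphic function~$W(\eta)$ on this neighborhood, and
\begin{equation} \label{Wform}
\partial_iW=-2t\,\big(1-t\,q_i(\xi)\big)^2\:,\qquad\partial_i\partial_jW(\eta^*(\nu))=2\,k(\nu)\:.
\end{equation}
\end{Lemma}
\begin{proof}
A vector $(\dot t,\dot\xi)$ in the kernel of the linearization satisfies $\dot\xi_i=-\eta_i^*\,q_i(\eta^*)\,\dot t$ and $\sum_i\dot\xi_i=0$. Hence $Q(\eta^*)\,\dot t=0$, and the kernel is trivial. The implicit function theorem gives the solution. Summing~\eqref{node} over~$i$ yields~\eqref{tform} with $\tilde k=-1/\sum_i\eta_i\,q_i(\xi)$. If no~$\eta_i$ vanishes, \eqref{node} also gives $\sum_i\xi_i^2/\eta_i=1-t\,Q(\xi)$. Thus $\E_p=-t^2Q(\xi)=:W$, and this function is holomorphic on the whole neighborhood. By stationarity, $\partial_iW=-2t\,\xi_i^2/\eta_i^2$, which is the first formula in~\eqref{Wform}. It extends by continuity, and differentiating it with the help of~\eqref{tform} gives the second formula.
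\end{proof}
Thus a node of small weight acts like the quadratic coupling $k\,(1-\sum_i\eta_i)^2$. In order to tune this coupling, we would like to prescribe some of the levels. But levels are dynamical variables, and so they must be held in place by other nodes.

\subsection{Anchoring the Levels}
\begin{Prp} \label{prpanchor}
Consider a node whose cells are divided into free and fixed cells. Let the free levels vary in a closed polydisc~$K$ with real center, and prescribe the fixed levels, in such a way that~$\eta$ has non-zero entries and stays in the neighborhood of Lemma~\ref{lemmanode}. Assume that $0<t<1$ and that~$\xi$ is admissible at all real points of~$K$. Assume moreover that each fixed level~$\eta_j$ is the $j^{\rm th}$ entry of an admissible vector whose entries have sum one.

Then for every $\varepsilon>0$ the node can be extended to a finite network, in which the free cells lie on no other node, together with a group of automorphisms fixing the node, such that the following holds. The node equations and the non-free cell equations have an invariant solution which is holomorphic on~$K$ and locally unique among invariant solutions. At real points, all its weights are positive and all its shapes are admissible. Up to an additive constant, its effective action differs from~$W$ by at most~$\varepsilon$ on~$K$.
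\end{Prp}
\begin{proof}
To each fixed cell we attach a separate network, its {\em anchor}. Let~$c$ be the fixed cell in position~$j_0$, and let~$\hat\eta$ be an admissible vector with sum one whose entry~$\hat\eta_{j_0}$ is the prescribed level. For a large integer~$N$ we set
\[ D_i:=\big\lfloor N\,\hat\eta_i^{-3}\big\rfloor\:,\qquad B:=\Z_{D_1}\times\cdots\times\Z_{D_{2n}}\:,\qquad B_i:=B/\Z_{D_i}\:. \]
Thus~$B_i$ is the set of lines in~$B$ in the $i^{\rm th}$ coordinate direction. A {\em box} is the network with nodes~$B$ and cells $B_1\sqcup\cdots\sqcup B_{2n}$, where the $i^{\rm th}$ cell of a node is the line in~$B_i$ through it. A cell in~$B_i$ lies on~$D_i$ nodes, and two nodes share at most one cell.

Let $\Pi:=\prod_{j\neq j_0}B_j$. For each $j\neq j_0$ we take copies of the box, called $j$-boxes, labeled by the elements of $\prod_{j'\neq j,j_0}B_{j'}$. For every $\beta\in\Pi$ we add one more node, called a {\em pin}. In position~$j_0$ it has the cell~$c$. In position $j\neq j_0$ it has the cell~$\beta_j$ of the $j$-box with label $(\beta_{j'})_{j'\neq j,j_0}$. Every cell in~$B_j$ of a $j$-box lies on exactly one pin. Hence two pins share only the cell~$c$. A pin meets every box in at most one cell, so that we have constructed a network. The group $\prod_{j\neq j_0}B$ acts on it, the factor~$j$ translating the $j$-boxes as well as the component~$\beta_j$ of the pins and labels. This action fixes~$c$. It is transitive on the pins, on the nodes of the $j$-boxes and, for each~$i$, on the cells in~$B_i$ of the $j$-boxes.

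An invariant configuration of the anchor is described by the level~$\eta_c$, by the weight and shape $(t^0,\xi^0)$ of the pins, and by the weights, shapes and levels $(t^j,\xi^j,\eta^j)$ of the $j$-boxes. If~$g$ denotes the load placed on~$c$ by the original node, the cell equations read
\[ D_i\,t^j\,(\xi_i^j)^2+\delta_{ij}\,t^0\,(\xi^0_j)^2=\frac{1}{A\,\eta_i^j}\:,\qquad
|\Pi|\,t^0\,(\xi^0_{j_0})^2+g=\frac{1}{A\,\eta_c}\:. \]
We use $\hat t^j:=N\,t^j$ and $\hat t^0:=|\Pi|\,t^0$ as new variables. As $N\to\infty$, also $|\Pi|\to\infty$, and the node and cell equations of the anchor converge locally uniformly to
\begin{gather}
\xi^j=\eta^j\:,\qquad\sum_i\xi_i^j=1\:,\qquad\hat\eta_i^{-3}\,\hat t^j\,(\xi_i^j)^2=\frac{1}{A\,\eta_i^j}\:, \label{lim1}\\
\xi^0_j=\eta_j^j\quad(j\neq j_0)\:,\qquad\xi^0_{j_0}=\eta_c\:,\qquad\sum_i\xi^0_i=1\:, \label{lim2}\\
\hat t^0\,(\xi^0_{j_0})^2+g=\frac{1}{A\,\eta_c}\:. \label{lim3}
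\end{gather}
The full limiting system is triangular, and each step is non-degenerate. The equations~\eqref{lim1} are solved by $\eta^j=\hat\eta$ and $\hat t^j=1/A$. Their linearization is injective, because it forces $\dot\eta_i^j/\hat\eta_i$ to be independent of~$i$ and $\sum_i\dot\eta_i^j$ to vanish. Next, \eqref{lim2} gives $\xi^0=\hat\eta$ and $\eta_c=\hat\eta_{j_0}$, independent of~$g$. Thus all fixed levels have their prescribed values, and the equations of the original node are solved by Lemma~\ref{lemmanode}. Finally, \eqref{lim3} determines~$\hat t^0$. At real points $\hat t^0$ is positive, because $g\leq t<1<1/(A\eta_c)$.

Lemma~\ref{lemmaift} now gives the solution for large~$N$, together with local uniqueness, positivity and admissibility. By~\eqref{envelope}, the derivatives of the effective action are determined by the parameters of the original node. Hence they converge to the derivatives of~$W$, uniformly on~$K$.
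\end{proof}

\section{Universality} \label{secuniv}
\subsection{Realization of Cubic Actions}
A {\em cubic action} on an oriented simple graph of bounded degree is a formal sum
\[ \sum_vS_v(u_v)+\sum_{e=(v,w)}J_e\,u_v\,u_w\:,\qquad S_v(u)=\beta_v\,u^3+\text{(lower order terms)}\:, \]
with $\beta_v\geq0$ and $J_e>0$, in which only finitely many different real coefficients occur.

\begin{Prp} \label{prpcubic}
Consider a cubic action with all $\beta_v>0$, and let $R,\varepsilon>0$. Then there are a number $Z>0$, a network with one distinguished cell for each vertex~$v$, and invertible affine substitutions $\eta_v=\eta_v(u_v)$ with the following properties. The network is a union of finite parts, one for each vertex and one for each edge. Each part consists of nodes anchored as in Proposition~\ref{prpanchor} for $|u_v|\leq R$, whose free cells are the distinguished cells of this vertex or edge. Different parts have no other cells in common. Up to additive constants, the effective actions of the parts satisfy
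\begin{gather}
\E_e=Z\,\tilde S_e(u_v,u_w)+f_{e,v}(u_v)+f_{e,w}(u_w)\:, \label{Ee}\\
\E_v-\frac{1}{A\,\eta_v^2}+\sum_{e\ni v}f_{e,v}(u_v)=Z\,\tilde S_v(u_v) \label{Ev}
\end{gather}
with quadratic polynomials~$f_{e,v}$, and $|\tilde S_e-J_eu_vu_w|\leq\varepsilon$, $|\tilde S_v-S_v|\leq\varepsilon$ for all complex arguments bounded by~$R$. Only finitely many different parts occur.
\end{Prp}
\begin{proof}
We first treat the fixed levels as external constants and attach the anchors at the end. We set $r_v:=2/\sqrt{A\beta_v}$. Since~$k$ takes all large values, we can choose $\Lambda>0$ and numbers~$\nu_e$ such that
\[ k(\nu_e)=\frac{\Lambda\,J_e}{2\,r_v\,r_w}\qquad\text{for every edge $e=(v,w)$}\:. \]
For a small parameter $s>0$ we set
\[ \delta:=\Lambda s^4\:,\qquad Z:=\frac{\delta^3}{s^2}\:,\qquad\eta_v:=s\,r_v\,(1+\delta\,u_v)\:. \]
All error terms refer to the limit $s\to0$ and are uniform for $|u_v|\leq R$. Expanding the term of a distinguished cell gives
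\begin{equation} \label{vertexterm}
-\frac{1}{A\,\eta_v^2}=\text{(quadratic polynomial in $u_v$)}+Z\,\beta_v\,u_v^3+\O(\delta Z)\:.
\end{equation}

We use nodes of the following form, depending on two parameters $(\nu,\mu)$. The free cells are in position~$n+1$, or in the positions~$n+1$ and~$n+2$. The remaining levels among the last~$n$ are equal to~$s$. The first~$n$ levels are proportional to those of~$\eta^*(\nu)$ and are normalized such that $\sum_i\eta_i=1-\mu$ at $u=0$.

For an edge $e=(v,w)$ we take one such node, with free cells $v,w$ and parameters $(\nu_e,s)$. We denote its effective action by~$W_e$, and we let~$f_{e,v}$ and~$f_{e,w}$ be the linear and quadratic terms of its Taylor series at $u=0$ which involve only~$u_v$ and only~$u_w$, respectively. By~\eqref{Wform}, the mixed quadratic term is
\[ \big(2k(\nu_e)+\O(s)\big)\,s^2\delta^2\,r_vr_w\,u_vu_w=Z\,\big(J_e+\O(s)\big)\,u_vu_w\:, \]
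and the remainder is $\O(s^3\delta^3)=\O(s^5Z)$. This proves~\eqref{Ee} with an error~$\O(s)$.

For a vertex~$v$, we fix~$\nu_0$ with $k'(\nu_0)\neq0$, set $k_0=k(\nu_0)$, and take
\[ d_v:=\Big\lfloor\frac{3}{A\,k_0\,s^4r_v^4}\Big\rfloor \]
nodes with the single free cell~$v$ and the same parameters $(\nu,\mu)$. Let~$W'$ and~$W''$ be the first two $\eta_v$-derivatives of the effective action of one of these nodes at $u_v=0$. The linear and quadratic terms on the left of~\eqref{Ev} agree with those of~$ZS_v$ precisely if
\begin{align*}
d_v\,W'&=-\frac{2}{A\,s^3r_v^3}+\frac{Z\,S_v'(0)}{s\,r_v\,\delta}-\sum_{e\ni v}\frac{\partial W_e}{\partial\eta_v}\Big|_{u=0}\:,\\
d_v\,W''&=\frac{6}{A\,s^4r_v^4}+\frac{Z\,S_v''(0)}{(s\,r_v\,\delta)^2}-\sum_{e\ni v}\frac{\partial^2W_e}{\partial\eta_v^2}\Big|_{u=0}\:.
\end{align*}
In both equations, the last two terms are bounded as $s\to0$. Hence the required values are of the form
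\begin{equation} \label{required}
W'=-\tfrac23\,k_0\,s\,r_v\,\big(1+o(1)\big)\:,\qquad W''=2k_0+o(1)\:.
\end{equation}
By Lemma~\ref{lemmanode}, the pair $(W',W'')$ is an analytic function of $(\nu,\mu,s)$ near $(\nu_0,0,0)$. At this point it has the value $(0,2k_0)$, and
\[ \partial_\nu W'=0\:,\qquad\partial_\mu W'=-2k_0\neq0\:,\qquad\partial_\nu W''=2k'(\nu_0)\neq0\:. \]
Therefore, for small~$s$ the required values are attained exactly, with $(\nu,\mu)$ close to $(\nu_0,0)$. Comparing~\eqref{required} with~\eqref{tform} and~\eqref{Wform}, we find that $\mu=\frac13\,s\,r_v\,(1+o(1))$. The terms of third and higher order of these~$d_v$ nodes add up to $\O(s^{-4}\,s^3\delta^3)=\O(sZ)$. Together with~\eqref{vertexterm}, this proves~\eqref{Ev} with an error~$\O(s)$.

It remains to check the hypotheses of Proposition~\ref{prpanchor}. For all our nodes, $\mu$ is positive and of the exact order~$s$, whereas the free levels vary by~$\O(s\delta)$. By~\eqref{tform}, we get $0<t<1$ for real~$u$. The last~$n$ levels are positive and of order~$s$, and the first~$n$ levels are bounded from below. Hence~$\eta$ and, by~\eqref{node}, also~$\xi$ are admissible. Given a fixed level, we obtain the required admissible vector with sum one from~$\eta|_{u=0}$ by adding~$\mu$ to a different entry among the first~$n$, which is possible because $n\geq2$.

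We now fix~$s$ so small that all errors are less than~$\varepsilon/2$. Only finitely many kinds of nodes occur. We anchor every node separately, with an accuracy such that the additional errors in~$\tilde S_e$ and~$\tilde S_v$ are less than~$\varepsilon/2$. Since the graph is simple, any two nodes have at most one cell in common.
\end{proof}

\subsection{Reduction to Cubic Actions}
The next lemma is a variational analog of the degree reductions known from the study of polynomial maps~\cite{BCW, druz}.

\begin{Lemma} \label{lemmareduce}
For every real polynomial~$P(u)$ there is a cubic action~$S(u,w)$ on a finite graph with the following properties. The variables~$u$ have no cubic terms and are not adjacent to each other. The equations $\partial_wS=0$ have a unique solution~$w(u)$. This solution is polynomial and non-degenerate, and $S(u,w(u))=P(u)$.
\end{Lemma}
\begin{proof}
We make a sequence of substitutions. Each of them introduces new variables whose critical point is unique, polynomial and non-degenerate, and whose elimination restores the previous polynomial. These properties are preserved under composition.

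First, a monomial $u_1u_2\,m(u)$ of degree at least four is replaced by
\[ w\,m(u)+w'\,(w-u_1u_2)\:. \]
After finitely many such steps, the degree is at most three. Second, we write the homogeneous cubic part as a sum of cubes~$l^3$ of real linear forms, and replace each of them by $w^3+w'\,(w-l)$. In both substitutions, the Hessian in $(w,w')$ has determinant~$-1$. Third, every mixed term $\gamma\,u_1u_2$ with $\gamma\neq0$, where~$u_1$ and~$u_2$ are any two of the variables obtained so far, is replaced by
\[ |\gamma|\,w\,u_1+|\gamma|\,w\,u_2-\frac{\gamma}{2}\,\big(w^2+u_1^2+u_2^2\big)\:. \]
Now all couplings are positive, and each of them joins a variable of the last step to an earlier one. We orient the edges accordingly.
\end{proof}

\subsection{The Universality Theorem}
\begin{Thm} {\bf(universality)} \label{thmmain}
Let $n\geq2$ and $0\leq\kappa<\frac{1}{2n}$. For every lattice action~$(P_\alpha)$ and all $R,\varepsilon>0$ there are
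\begin{itemize}[leftmargin=2em]
\item real holomorphic functions~$\tilde P_\alpha$ of $(u_v)_{v\in V_\alpha}$ and~$\tilde P_v$ of~$u_v$ with
\[ |\tilde P_\alpha-P_\alpha|\leq\varepsilon\quad\text{and}\quad|\tilde P_v|\leq\varepsilon\qquad\text{for all complex arguments bounded by $R$}\:, \]
\item a network, a group~$\Gamma$ of its automorphisms, and an injective mapping $u\mapsto\rho_u$ from $\{u\in\R^V:\|u\|_\infty\leq R\}$ to the $\Gamma$-invariant network measures,
\end{itemize}
such that the following statements hold.
\begin{itemize}[leftmargin=2.5em]
\item[\rm(i)] The support of~$\rho_u$ is a disjoint union of finite blocks~$M_\alpha$ and~$M_v$. The points and weights in a block depend analytically on the variables in~$V_\alpha$, respectively on~$u_v$, and on no others. The Lagrangian vanishes between blocks which have no variable in common.
\item[\rm(ii)] The measure~$\rho_u$ is critical on~$M_v$ if and only if
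\begin{equation} \label{field}
\sum_\alpha\partial_v\tilde P_\alpha(u)+\tilde P_v'(u_v)=0\:.
\end{equation}
It is critical on~$M_\alpha$ if~\eqref{field} holds for all $v\in V_\alpha$. In particular, $\rho_u$ is critical if and only if~$u$ solves the field equations~\eqref{field}.
\item[\rm(iii)] There is $r>0$ with the following property. If the parameters of a critical $\Gamma$-invariant network measure differ by less than~$r$ from those of some~$\rho_u$ with $\|u\|_\infty\leq R/2$, then this measure is of the form~$\rho_{u'}$.
\item[\rm(iv)] The function~$\tilde P_\alpha$ is the same for all~$\alpha$ with the same polynomial~$P_\alpha$. Every permutation of~$V$ which preserves the family~$(P_\alpha)$, with the ordering of the tuples, also preserves the functions~$\tilde P_v$ and is implemented on the measures~$\rho_u$ by a unitary operator on~$\H$.
\end{itemize}
\end{Thm}
We refer to the family~$(\rho_u)$ as a {\em sector} of the causal action principle.
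\begin{proof}
We apply Lemma~\ref{lemmareduce} to each~$P_\alpha$, with separate auxiliary variables for different~$\alpha$ and with the same choices for equal polynomials. The sum of the resulting polynomials~$S_\alpha(u,w)$ is a cubic action on a simple graph of bounded degree. We choose $R'>R+1$ such that $|w(u)|<R'-1$ for all auxiliary variables and all complex arguments bounded by~$R+1$. After replacing the vanishing cubic coefficients by a small positive number, we apply Proposition~\ref{prpcubic} with radius~$R'$ and small error. We let~$\Gamma$ be the product of the groups of all anchors. The block~$M_v$ is formed by the part of the vertex $v\in V$. The block~$M_\alpha$ is formed by the parts of all edges and auxiliary vertices of~$S_\alpha$.

Let~$\tilde S_\alpha(u,w)$ be the sum of the functions~$\tilde S_e$ and~$\tilde S_w$ of these edges and auxiliary vertices, and of those terms of~$S_\alpha$ which do not involve~$w$. This function is arbitrarily close to~$S_\alpha$. By Lemma~\ref{lemmaift}, it has a locally unique critical point~$\tilde w(u)$ near~$w(u)$. We set
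\[ \tilde P_\alpha(u):=\tilde S_\alpha\big(u,\tilde w(u)\big)\:. \]
We define~$\tilde P_v$ by subtracting from~$\tilde S_v$ the terms in~$u_v$ which were just included in the~$\tilde S_\alpha$ (constants being irrelevant). If the errors were chosen small enough, the asserted estimates hold. For real~$u$, we let~$\rho_u$ be the network measure whose parameters are given by Proposition~\ref{prpanchor} for the levels corresponding to $(u,\tilde w(u))$. Then~(i) and~(iv) hold by construction, provided that we make the same choices for parts with the same data.

With the levels used in this construction, all node equations hold, and so do the cell equations of all non-distinguished cells. By~\eqref{envelope}, \eqref{Ee} and~\eqref{Ev}, the cell equation of an auxiliary vertex is $\partial_w\tilde S_\alpha=0$, and it holds as well. Likewise, the cell equation of $v\in V$ is~\eqref{field}. Now note that~\eqref{node} determines the levels of a node from its weight and shape. Hence, by Proposition~\ref{prpEL}, $\rho_u$ is critical at a node if and only if the levels used in the construction satisfy~\eqref{cell} at all cells of this node. Since~$M_v$ contains a node through the cell~$v$, we obtain~(ii). The same observation shows that~$u_v$ can be recovered from~$\rho_u$, proving injectivity.

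Finally, consider a critical measure as in~(iii). By Proposition~\ref{prpEL}, it satisfies the node equations and the relations for the~$z_i$. Therefore, its levels are close to those used for constructing~$\rho_u$. The distinguished levels define variables $(u',w')$ close to $(u,\tilde w(u))$. By the local uniqueness in Proposition~\ref{prpanchor}, all parameters are the functions of $(u',w')$ constructed there. The cell equations of the auxiliary vertices then give $w'=\tilde w(u')$. The number~$r$ can be chosen uniformly because only finitely many kinds of blocks occur.
\end{proof}
We point out that the parameter~$\varepsilon$ only measures the distance between two lattice actions. The correspondence between~\eqref{field} and the EL equations of the causal action is exact. If~$V$ and the family~$(P_\alpha)$ are finite, then~$\H$ is finite-dimensional and the total volume is finite. By polynomial approximation, the theorem also applies to smooth local terms~$P_\alpha$, with closeness in any given $C^k$-norm on the real domain.

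\subsection{The Symplectic Form}
Let~$\Omega$ be a union of blocks. We denote by~$\partial\Omega$ the set of those $v\in V$ whose cell lies on nodes both inside and outside~$\Omega$, and we introduce the momenta
\[ \varpi_v:=\sum_{\alpha:\,M_\alpha\subset\Omega}\partial_v\tilde P_\alpha\:. \]
The derivative of a function of~$u$ in a direction $\chi\in\R^V$ is denoted by~$\partial_\chi$.

\begin{Thm} \label{thmsymp}
Suppose that~$u$ solves~\eqref{field} and that $\chi,\chi'$ solve its linearization at all $v\in\partial\Omega$. Suppose also that~$\chi$ and~$\chi'$ are square summable over the variables of the blocks adjacent to~$\partial\Omega$. Then the jets $\mathfrak u$ and~$\mathfrak u'$ obtained by differentiating~$\rho_u$ in the directions~$\chi$ and~$\chi'$ satisfy
\begin{equation} \label{sympform}
\sigma^\Omega(\mathfrak u,\mathfrak u')=\frac{Z}{2}\sum_{v\in\partial\Omega}\Big((\partial_\chi\varpi_v)\,\chi_v'-(\partial_{\chi'}\varpi_v)\,\chi_v\Big)\:.
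\end{equation}
\end{Thm}
\begin{proof}
We split the load as $G_v=G_v^{\rm in}+G_v^{\rm out}$, according to whether the nodes lie in~$\Omega$ or not. The formula~\eqref{onecell} remains valid if the parameters of the two nodes are varied independently. Hence~\eqref{sigma} becomes
\[ \sigma^\Omega(\mathfrak u,\mathfrak u')=A\sum_{v\in\partial\Omega}\big(\partial_\chi G_v^{\rm in}\:\partial_{\chi'}G_v^{\rm out}-\partial_{\chi'}G_v^{\rm in}\:\partial_\chi G_v^{\rm out}\big)\:. \]
By antisymmetry, we may replace~$G_v^{\rm out}$ by~$G_v$. Using the linearized cell equation, we may then replace~$AG_v$ by $\varphi_v:=1/\eta_v(u_v)$. By~\eqref{Ee} and~\eqref{Ev}, the effective action of~$M_\alpha$ is~$Z\tilde P_\alpha$ plus functions of single variables. Therefore, \eqref{envelope} gives
\[ 2\,G_v^{\rm in}=Z\,\varpi_v\,\frac{du_v}{d\varphi_v}+\text{(function of $u_v$)}\:. \]
In the antisymmetric product with $\partial\varphi_v$, the derivatives of functions of~$u_v$ alone drop out. This leaves~\eqref{sympform}.
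\end{proof}
The sum in~\eqref{sympform} is the canonical symplectic form of a discrete Lagrangian field theory (see~\cite{MPS}).

\section{$\phi^4$-Theory in Minkowski Space} \label{secphi4}
In~\cite[Section~9]{FK}, classical $\phi^4$-theory serves as an analogy to causal variational principles. We now show that it is a limit of the causal action principle. Let~$U$ be a real polynomial with $U'(0)=0$ and $U''(0)=m^2>0$, the main example being $U(\phi)=\frac12m^2\phi^2+\frac{\lambda}{4!}\phi^4$. We consider the equation
\begin{equation} \label{KG}
\Box\phi+U'(\phi)=0\qquad\text{in $\R^{1,3}$}\:.
\end{equation}
Given a lattice spacing~$h$ with $0<h<\min(1,2/m)$, we set $\tau=h/2$ and identify $x=(j,\mathbf{x})\in V:=\Z\times\Z^3$ with the spacetime point $(j\tau,h\mathbf{x})$. Denoting the lattice unit vectors by $\mathbf{e}_0,\ldots,\mathbf{e}_3$, we attach to every~$x$ the terms
\[ P_0=\frac{h^3}{2\tau}\,(u_{x+\mathbf{e}_0}-u_x)^2\:,\qquad
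P_i=-\frac{\tau h}{2}\,(u_{x+\mathbf{e}_i}-u_x)^2\:,\qquad P_4=-\tau h^3\,U(u_x) \]
with $i=1,2,3$. Writing~$u^j$ for the $j^{\rm th}$ time slice and~$\Delta_h$ for the discrete Laplacian, their field equations are the leapfrog scheme
\begin{equation} \label{leap}
u^{j+1}=2u^j-u^{j-1}+\tau^2\,\big(\Delta_hu^j-U'(u^j)\big)\:.
\end{equation}
In a corresponding sector, we let~$\Omega^j$ be the union of the blocks attached to the lattice points with time coordinate at most~$j$.

\begin{Thm} \label{thmphi4}
For every~$h$ there is a $\Z^4$-equivariant sector $(\rho^h_u)$, with radius $R\geq8/h$, which has the following properties.
\begin{itemize}[leftmargin=2.5em]
\item[\rm(i)] {\bf(Cauchy problem)} There is a constant $c$ with $|c|\leq h$ such that the vacuum~$\rho^h_c$ is critical and translation invariant. In the range $|u|\leq R/2$, the EL equations on~$M_x$ determine~$u_{x+\mathbf{e}_0}$ uniquely from $u_{x-\mathbf{e}_0}$, $u_x$ and~$u_{x\pm\mathbf{e}_i}$. If these values are bounded by~$2/h$, the solution exists and depends analytically on them. The same holds with time reversed.
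\item[\rm(ii)] {\bf(perturbation expansion)} On every finite time strip, the expansion of the solution in powers of the Cauchy data $(u^0-c,u^1-c)$ converges on a ball in~$\ell^\infty$ and on a ball in~$\ell^2$. The same is true for the expansions of the points and weights of~$\rho_u^h$.
\item[\rm(iii)] {\bf(complex structure)} For linearized solutions in the sector with square summable Cauchy data, $\sigma=\sigma^{\Omega^j}$ is conserved and non-degenerate. At the vacuum, there is a unique bounded complex structure~$J$ which commutes with the time evolution and for which $\sigma(J\cdot,\cdot)$ is a scalar product. The linearized time evolution is unitary on the resulting complex Hilbert space.
\item[\rm(iv)] {\bf(continuum limit)} Let~$\phi$ be a smooth solution of~\eqref{KG} with spatially compact support near the strip $0\leq x^0\leq T$. Then for small~$h$ the solution~$u$ whose first two slices are given by $c+\phi$ exists in this strip, and
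\[ \sup_{0\leq j\tau\leq T}\;\sup_{\mathbf{x}}\;\big|u_{(j,\mathbf{x})}-\phi(j\tau,h\mathbf{x})\big|=\O\big(h^{1/2}\big)\:. \]
If the first two slices of two linearized solutions are sampled from smooth, spatially compact functions~$\chi$ and~$\chi'$, then
\[ \lim_{h\to0}\frac{2}{Z}\,\sigma=\int_{x^0=0}\big((\partial_0\chi)\,\chi'-\chi\,(\partial_0\chi')\big)\:d^3x\:. \]
\end{itemize}
\end{Thm}
In~(iv), we extend~$u$ by the constant~$c$ after the strip. The EL equations of the causal action then hold exactly on all blocks whose variables lie in the interior of the strip. Note that the sector does not depend on~$\phi$ or~$T$.
\begin{proof}
We choose $R\geq8/h$ such that the right side of~\eqref{leap} is bounded by~$R/4$ for all complex arguments bounded by~$3/h$, and we apply Theorem~\ref{thmmain}. The error~$\varepsilon$ will be chosen sufficiently small, depending on~$h$ only. By Cauchy's estimates, the first and second derivatives of the local terms are then arbitrarily close to the unperturbed ones for $|u|\leq R/2$. In particular, we can arrange that
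\begin{equation} \label{twist}
-\partial_1\partial_2\tilde P_0=\frac{h^3}{\tau}\,(1+\vartheta)\qquad\text{with}\qquad|\vartheta|\leq h\:.
\end{equation}

(i) By~\eqref{twist}, the left side of~\eqref{field} is strictly monotone in~$u_{x+\mathbf{e}_0}$ and in~$u_{x-\mathbf{e}_0}$, giving uniqueness. By Lemma~\ref{lemmaift}, for arguments bounded by~$2/h$ it is solved by a holomorphic recursion which is arbitrarily close to~\eqref{leap}. For constant~$u$, \eqref{field} is a small perturbation of the equation $U'(u)=0$, which has a simple root at zero. This gives~$c$, which tends to zero with~$\varepsilon$.

(ii) One step of the recursion is given by a fixed holomorphic function of finitely many neighboring values, and it preserves the vacuum. Therefore, it is a holomorphic mapping near the origin both in~$\ell^\infty$ and in~$\ell^2$. The same is true for finitely many steps, so that the Taylor series converges on a ball. For the points and weights we use Theorem~\ref{thmmain}~(i).

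(iii) The set~$\partial\Omega^j$ is the time slice~$j+1$. Hence Theorem~\ref{thmsymp} gives
\begin{equation} \label{sigmalattice}
\frac{2}{Z}\,\sigma^{\Omega^j}=-\sum_{\mathbf{x}}\partial_1\partial_2\tilde P_0(u^j,u^{j+1})\:\big(\chi^{j+1}\,\chi'^{\,j}-\chi^j\,\chi'^{\,j+1}\big)\:,
\end{equation}
which is non-degenerate by~\eqref{twist}. The linearized equation is given by a symmetric matrix. Multiplying the equations for~$\chi$ and~$\chi'$ by~$\chi'$ and~$\chi$, subtracting and summing over a time slice, one sees that~\eqref{sigmalattice} is independent of~$j$.

At the vacuum, the linearized equation has the form $\chi^{j+1}+\chi^{j-1}=2C\chi^j$, where~$C$ is a real symmetric convolution operator arbitrarily close to $1+\frac{\tau^2}{2}(\Delta_h-m^2)$. The spectrum of the latter operator is the interval
\[ \Big[-\frac12-\frac{m^2h^2}{8},\;1-\frac{m^2h^2}{8}\Big]\subset(-1,1)\:. \]
Hence $C=\cos\Theta$, where~$\Theta$ has its spectrum in $(0,\pi)$. Setting
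\[ \psi^j:=(\sin\Theta)^{\frac12}\,\chi^j+i\,(\sin\Theta)^{-\frac12}\,\big(\chi^{j+1}-C\chi^j\big)\;\in\;\ell^2(\Z^3,\C)\:, \]
the linearized equation becomes $\psi^{j+1}=e^{-i\Theta}\psi^j$, and~\eqref{sigmalattice} becomes a positive multiple of $\im\la\psi'|\psi\ra$. Thus multiplication by~$i$ has the required properties. Uniqueness follows by a standard argument (cf.~\cite{kay}). If~$J$ commutes with~$e^{-i\Theta}$, then it commutes with~$\cos\Theta$ and with~$i\sin\Theta$. It also commutes with the invertible operator $\sin\Theta=(1-C^2)^{1/2}$, and hence with~$i$. The condition on $\sigma(J\cdot,\cdot)$ now states that~$-iJ$ is a positive operator. Its square is the identity, and so $J=i$.

(iv) We choose~$\varepsilon$ so small that the following holds. If a solution of~\eqref{leap} is bounded by~$1/h$ during at most~$h^{-2}$ steps, then the solution of the perturbed recursion, with initial data shifted by~$c$, stays within a distance~$h$ of it. This is possible because~\eqref{leap} is Lipschitz on bounded sets. It therefore suffices to estimate the difference~$y^j$ between~$\phi$ and the solution of~\eqref{leap} with the same first two slices. We use the $\ell^2$-norm with weight~$h^3$. As long as $|y|\leq1$, Taylor's formula gives
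\[ \tau^{-2}\,\big(y^{j+1}-2y^j+y^{j-1}\big)-\Delta_hy^j=f^j\qquad\text{with}\qquad\|f^j\|\leq C_1\,\big(\|y^j\|+h^2\big)\:, \]
where~$C_1$ is independent of~$h$. Since $0\leq-\tau^2\Delta_h\leq3$, the energy
\[ E^j:=\tau^{-2}\,\|y^{j+1}-y^j\|^2-\la\Delta_hy^{j+1},y^j\ra \]
is at least $\frac14\tau^{-2}\|y^{j+1}-y^j\|^2$. Moreover, $E^0=0$ and $E^j-E^{j-1}=\la f^j,y^{j+1}-y^{j-1}\ra$. It follows that
\[ \sqrt{E^j}\leq\sqrt{E^{j-1}}+2\tau\,\|f^j\|\qquad\text{and}\qquad\|y^{j+1}\|\leq\|y^j\|+2\tau\sqrt{E^j}\:. \]
The discrete Gronwall lemma yields $\|y^j\|=\O(h^2)$ for $j\tau\leq T$, and thus $\sup|y^j|\leq h^{-3/2}\|y^j\|=\O(h^{1/2})$. For small~$h$, this also propagates the assumption $|y|\leq1$ from one step to the next. Finally, in view of~\eqref{twist}, the right side of~\eqref{sigmalattice} for $j=0$ is a Riemann sum for the stated integral, up to an error~$\O(h)$.
\end{proof}
The Taylor coefficients in~(ii) solve the EL equations order by order, with vanishing initial data in all higher orders. Thus, within the sector, they form the retarded perturbation expansion which is treated formally in~\cite{perturb} and~\cite[Section~2.5]{FK}. The complex structure in~(iii) is selected by the symplectic form and the time evolution, as in~\cite[Section~6.5]{FK}. Second quantization of~$e^{-i\Theta}$ gives a unitary time evolution on the bosonic Fock space. For sufficiently small errors, the Fourier multiplier~$\Theta/\tau$ converges to $\sqrt{m^2+|\mathbf{k}|^2}$ as $h\to0$.

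\section{Unitary Fock Space Dynamics and Its Limitations} \label{secfock}
We finally turn to the question of whether critical points give rise to a unitary dynamics $\Psi(t)=e^{-itH}\Psi$. On the one hand, every such dynamics occurs.

\begin{Corollary} \label{corunitary}
Let~$H$ be a selfadjoint operator on a separable bosonic Fock space, $\mathcal{K}$ a finite-dimensional subspace and $T,\varepsilon>0$. Then there are a finite-dimensional subspace $\mathcal{K}'\supset\mathcal{K}$, a time step $\tau<\varepsilon$ and a sector, equivariant under discrete time translations, whose Cauchy data are parametrized by vectors in~$\mathcal{K}'$, such that the following holds. For every $\Psi\in\mathcal{K}$ with $\|\Psi\|\leq1$, the EL equations with initial data~$\Psi$ have a solution up to time~$T$, whose data at time $j\tau\leq T$ differ from $e^{-ij\tau H}\Psi$ by at most~$\varepsilon$. Along this solution, the bilinear form $\frac2Z\sigma$ differs by at most~$\varepsilon$ from $(\Psi_1,\Psi_2)\mapsto\im\la\Psi_2|\Psi_1\ra$.
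\end{Corollary}
\begin{proof}
By the spectral theorem, there is a real function~$g$ with finitely many values, all non-zero, such that $\|e^{-itg(H)}\Psi-e^{-itH}\Psi\|\leq\varepsilon/2$ for these~$\Psi$ and $0\leq t\leq T$. Let~$\mathcal{K}'$ be the span of the projections of~$\mathcal{K}$ to the eigenspaces of~$g(H)$. We choose an orthonormal eigenvector basis of~$\mathcal{K}'$ with eigenvalues~$E_l$, and $\tau<\varepsilon$ with $\tau|E_l|<\pi$. We consider the lattice action which couples the real coordinate vectors~$u$ and~$u'$ at consecutive times by
\[ P(u,u')=\sum_l\frac{\cos(\tau E_l)\,(u_l^2+u_l'^2)-2\,u_lu_l'}{2\sin(\tau E_l)}\:. \]
Parametrizing the Cauchy data by $\Psi=u-i\,\partial_uP(u,u')$, its field equations state that one time step multiplies~$\Psi_l$ by~$e^{-i\tau E_l}$, and its canonical symplectic form is $\im\la\Psi_2|\Psi_1\ra$. We apply Theorems~\ref{thmmain} and~\ref{thmsymp} with a large radius and a small error. As in the proof of Theorem~\ref{thmphi4}, the perturbed recursion stays arbitrarily close to the unperturbed one for the finitely many steps needed.
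\end{proof}
Here the Hamiltonian is an input of the construction, and the blocks are labeled by Fock states instead of points in space. Thus the corollary shows that the EL equations are compatible with every second-quantized dynamics, but it does not single one out. On the other hand, the EL equations do not enforce unitarity, not even in a sector with a stable vacuum.

\begin{Corollary} \label{cornogo}
There is a sector with a two-dimensional space of Cauchy data and a non-degenerate symplectic form which contains two static critical measures with the following properties. At the first, the linearized time evolution is unitary for a complex structure compatible with~$\sigma$. At the second, no complex structure compatible with~$\sigma$ is invariant under the linearized time evolution. For any fixed compatible complex structure, the anti-linear part of this time evolution grows exponentially.
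\end{Corollary}
\begin{proof}
We take $V=\Z$ and the terms $\frac12(u_{j+1}-u_j)^2-\frac12u_j^2+\frac13u_j^3$. The field equations $u_{j+1}+u_{j-1}=u_j+u_j^2$ have the non-degenerate constant solutions~$0$ and~$1$, at which the linearized time step has determinant one and trace~$1$ and~$3$, respectively. For small~$\varepsilon$, the sector of Theorem~\ref{thmmain} has two nearby constant solutions. Their linearized time steps are symplectic and have nearby traces. The first is elliptic, and the proof of Theorem~\ref{thmphi4}~(iii) applies. The second has an eigenvalue of modulus greater than one, and so it preserves no scalar product. Writing its $j^{\rm th}$ power as $\psi\mapsto\alpha_j\psi+\beta_j\overline{\psi}$, we have $|\alpha_j|^2-|\beta_j|^2=1$, whereas $|\alpha_j|+|\beta_j|$ grows exponentially. Hence~$|\beta_j|$ grows exponentially.
\end{proof}
In this sector there is no invariant compatible almost-complex structure on the solution space, and the mixing of holomorphic and anti-holomorphic components is not a small effect. More generally, Theorem~\ref{thmmain} shows that the weak EL equations alone determine neither the dimension and signature of spacetime, nor the field content, nor the stability of the dynamics. These must come from the choice of the vacuum or from minimality. It remains open which of our results persist for minimizers, and whether universality also holds in spin dimension one.

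\end{document}
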